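# Controlled corrections to mean-field theory at the quantum Ising transition: All-order error bounds for the spin diagram technique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin diagrams give corrections to mean-field (MF) theory for highly connected quantum magnets, but they have been used at critical points without a bound on the error. We supply such a bound for the spin-$S$ transverse-field Ising model at zero temperature. The expansions of the critical field, the inverse susceptibility and the squared gap are proved to be asymptotic to all orders, uniformly up to the quantum critical point. The small parameter is either the inverse dimension or the distance of a power-law exponent from the dimension. For the hypercubic lattice we also obtain the critical field exactly through third order in $1/d$ for every $S$, which requires diagrams of sixth order in the coupling.

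## I. Introduction

Ion crystals, Rydberg arrays and atoms in cavities realize spin models in which every spin has many partners. MF theory is the natural first approximation for them, and one would like to correct it with a known error. We treat this problem for the ferromagnetic transverse-field Ising model (TFIM) on $\mathbb Z^d$ at $T=0$,

$$H=-h\sum_r S^z_r-\sum_{r<r'}J(r-r')\,S^x_rS^x_{r'}.\tag{1}$$

Diagrammatic corrections to MF theory go back to Vaks, Larkin and Pikin [1] and, for the TFIM, to Stinchcombe [2]. Schneider *et al.* [3] evaluated the 1-J-irreducible part $\Sigma$ of the spin correlator through order $J^4$. By regrouping diagrams in powers of $1/d$, they estimated the critical field and the gap through order $1/d^2$.

For $S=1/2$, Coester *et al.* [4] had combined a next-to-leading-order $1/d$ expansion with ninth-order high-field series, and inferred subleading coefficients of the phase boundary by extrapolation. Long series now also exist for power-law TFIMs [5] and for Heisenberg correlators [6]. These calculations do not bound the omitted terms. Such a bound is not automatic, because the phase boundary is a singularity of the perturbation series.

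Rigorous work on the TFIM has established sharpness of the transition [7] and MF behavior of the susceptibility [8,9]. All-order $1/d$ expansions of critical points have been proved for self-avoiding walk and percolation by the lace expansion [10]. To our knowledge, no such result has been published for the quantum critical point of Eq. (1).

Here we prove that the scheme of Ref. [3] is asymptotic to all orders for the TFIM, and we carry the critical field one order further. The idea of controlling iterated Schwinger–Dyson equations by correlation inequalities comes from $\phi^4$ theory [11]. We adapt it to spin paths, and order the iteration so that its remainder is small relative to the diverging susceptibility.

Section II sets up the expansion, and Sec. III proves the error bounds. Sections IV and V treat the hypercubic lattice and power-law couplings. Technical steps are given in the appendices.

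## II. Diagrammatic expansion with a remainder

### A. Model and small parameter

We set $h=1$ and write $J(r)=J_0D(r)$ with $D\ge0$, $D(0)=0$ and $\sum_rD(r)=1$. The dimensionless coupling is $\lambda=J_0S/h$, so MF theory predicts a transition at $\lambda=1$. Our $J$ has the opposite sign to that of Ref. [3].

We consider families of symmetric, reflection-positive couplings with a parameter $\eta\to0$. We require that for each $p\ge2$ and all sufficiently small $\eta$,

$$\|\hat D\|_p\le K_p\,\eta,\qquad \|(1-\hat D)^{-1}\|_p\le K_p.\tag{2}$$

The norms use normalized measure on the Brillouin zone. We verify Eq. (2) below with $\eta=d^{-1/2}$ for nearest neighbors, and with $\eta=\alpha-d$ for couplings $|r|^{-\alpha}$. Constants $C$ may depend on $S$, the expansion order, the $K_p$ and the other parameters declared fixed. They never depend on $\eta$ or $\lambda$.

In imaginary time, $S^x_r$ becomes the path $s(r,t)=\frac12\sum_{i=1}^{2S}\sigma_i(r,t)$. Without coupling, the $\sigma_i$ are independent stationary $\pm1$ processes with flip rate $1/2$. A *finite system* has the additional weight

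$$\exp\int_{-L}^L dt\sum_{r<r'\in\Lambda}J(r-r')s(r,t)s(r',t)$$

for a finite box $\Lambda$. This represents the state obtained by applying $e^{-LH_\Lambda}$ to the $z$-polarized state.

Discretizing time gives a classical pair ferromagnet. The Griffiths, FKG and GHS inequalities [12] therefore hold. So does Newman's inequality [13], which for space-time points $v,u_i$ reads

$$\Big\langle s(v)\prod_i s(u_i)\Big\rangle\le\sum_i\langle s(v)s(u_i)\rangle\Big\langle\prod_{i'\ne i}s(u_{i'})\Big\rangle.\tag{3}$$

As $L$ and $\Lambda$ grow, $\langle s(0,0)s(r,t)\rangle$ increases to the ground-state correlator $G(r,t)$. Its space-time Fourier transform is $G(k,\nu)$. We define

$$\chi(\mu)=\sum_r\int dt\,e^{\mu t}G(r,t),\qquad \chi=\chi(0).$$

As in Ref. [3], the critical coupling $\lambda_c$ is the point where $\chi$ diverges. The gap $\Delta=\sup\{\mu:\chi(\mu)<\infty\}$ is the lower edge of the spectral function at $k=0$.

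Appendix B gives two standard facts. First, if $\chi<\infty$, the spatial Fourier transform obeys

$$0\le\hat G(k,t)\le \frac{S}{2\sqrt{\lambda[1-\hat D(k)]}}.\tag{4}$$

Second, for $\mu<1$ and $\lambda<\lambda'$, with $1/\infty=0$,

$$0\le\chi(\mu)^{-1}\big|_\lambda-\chi(\mu)^{-1}\big|_{\lambda'}\le(\lambda'-\lambda)/S.\tag{5}$$

In particular, $\lambda_c\ge1$.

In the rest of this section we assume $\lambda\le2$, $0\le\mu\le\mu_0<1$ and $\chi(\mu)<\infty$. We use the norm

$$\|f\|_\mu=\sum_r\int dt\,e^{\mu|t|}|f(r,t)|.$$

It bounds $|f(k,\nu)|$ for $|\mathrm{Im}\,\nu|\le\mu$, and $\|G\|_\mu\le2\chi(\mu)$.

### B. Blocks and power counting

The Taylor series of $G$ in $J$ is the sum of connected diagrams made of *blocks* and *lines* [1,3]. A block is a free single-spin cumulant $\kappa_j(t_1,\dots,t_j)$, which vanishes for odd $j$. A line is a factor $J$ carrying one time.

The diagrams without a bridge, meaning a line whose removal disconnects the diagram, form $\Sigma$. It satisfies the Larkin equation

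$$G=\Sigma\,(1+JG),\qquad J=J_0\hat D(k).\tag{6}$$

We denote the part with $m$ lines by $\Sigma^{(m)}$ and put $\Sigma_n=\sum_{m\le n}\Sigma^{(m)}$. The first terms are $\Sigma^{(0)}=S/(1+\nu^2)$ and $\Sigma^{(1)}=0$.

Let $\kappa_j^\phi$ be the cumulant in a bounded, compactly supported field $\phi(t)$ coupled to $s$. Appendix A shows that, uniformly in $\phi$,

$$|\kappa_j^\phi(t_1,\dots,t_j)|\le C_j\,e^{-\mathrm{sp}(t_1,\dots,t_j)},\tag{7}$$

where the *spread* $\mathrm{sp}$ is the largest time minus the smallest.

**Power counting.** Take a diagram that is connected by its lines and rooted at the origin. Some lines may end at points that are not blocks, and pairs of such points may be joined by factors $G$. Suppose that $b$ lines lie on cycles, which may pass through the factors $G$. Then the diagram, summed and integrated in absolute value, is $O(\eta^b)$. This remains true with an extra weight $e^{\mu\,\mathrm{sp}}$ involving all its times.

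*Proof.* Fix the times and write the position sum as an integral over loop momenta. A bridge carries zero momentum and contributes $J_0$. The momentum of any other line, or of a factor $G$, is a nonempty signed sum of loop momenta. It is therefore uniformly distributed over the Brillouin zone.

Apply Hölder's inequality, with $p$ the number of these factors. Each such line gives $J_0\|\hat D\|_p\le C\eta$. Each $G$ gives a constant by Eqs. (2) and (4). For $\lambda<1/2$ we first bound $G$ pointwise by its value at $\lambda=1/2$.

Since the diagram is connected, the spreads of its blocks add up to at least the total spread. By Eq. (7), the time integrals are bounded by a constant times the integral of $e^{-(1-\mu_0)\mathrm{sp}}$, which is finite. ∎

It follows that

$$\|\Sigma^{(m)}\|_\mu\le C\eta^m.\tag{8}$$

Similarly, the local field $\phi_r(t)=\sum_{r'}J(r-r')s(r',t)$ has $\langle\phi^2\rangle\le C\eta^2$. Equation (3) then gives

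$$\langle|\phi|^j\rangle\le C_j\eta^j,\qquad\text{while always }|\phi|\le2.\tag{9}$$

### C. Recursion by generations

We work in a finite system, with $J$ restricted accordingly. Conditioned on all other sites, the path at $r$ is a free spin in the field $\phi_r$. For $u=(r,t)$ and $u_i=(r_i,t_i)$, the moment–cumulant recursion gives the exact identity

$$\Big\langle s(u)\prod_i s(u_i)\Big\rangle=\sum_I\Big(\prod_{i\in I}\delta_{r_i,r}\Big)\Big\langle\kappa^{\phi_r}_{|I|+1}(t,t_I)\prod_{i\notin I}s(u_i)\Big\rangle,\tag{10}$$

where $I$ runs over all subsets of the indices.

Fix $N\ge1$ and put $M=2N+3$. We expand $\kappa^{\phi_r}$ in $\phi_r$ through degree $M-1$ and set the Taylor remainder aside. The term of degree $j$ is

$$\frac1{j!}\int d^j\tau\;\kappa_{|I|+1+j}(t,t_I,\tau)\,\phi_r(\tau_1)\cdots\phi_r(\tau_j).$$

Thus one step creates a block at $r$, attaches $u$ and the points in $I$ to it, and creates $j$ new lines. Each new line ends in a spin inside the average, which we call a *leg*.

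We start from $G(v)=\langle s(0,0)s(v)\rangle$ and apply this step to $u=(0,0)$. The resulting lines have generation 1. Later steps follow three rules:

1. Choose for $u$ a leg of lowest generation. The lines it creates belong to the next generation.
2. Never choose the external spin $s(v)$. It may, however, be attached to a block through $I$.
3. Stop when a term has at most one leg or more than $N$ lines.

Every step uses up a leg, so the procedure is finite.

Consider the terms with at most $N$ lines. All blocks are even, so a term without legs has $v$ attached. These terms sum to a function $A(v)$. A term with one leg still contains $s(v)$, so its average is a factor $G$. These terms sum to a convolution $B*G$. Collecting everything else in $E$, we have

$$G=A+B*G+E.\tag{11}$$

The terms of $A$ and $B*G$ converge in the infinite-system limit by dominated convergence. The bounds below use pointwise majorants built from the infinite-volume $G$, so they hold in this limit too.

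**Counting bridges.** Take a term with $m$ lines. Bound its average by a sum over pairings, using Eq. (3). In each resulting graph, all vertices have even degree when the two external points are counted. A bridge must therefore separate the origin from $v$, and it lies on every path between them.

One such path descends from the origin through the successively created blocks. It ends at the block containing $v$, or at the leg paired with $v$. This path uses at most one line of each generation. Hence there is at most one bridge per generation.

Every generation except the last has at least two lines. Indeed, when its first leg is chosen, all existing legs belong to that generation, and rule 3 guarantees that there are at least two. So there are at most $(m+1)/2$ generations, and at least $(m-1)/2$ lines lie on cycles.

Power counting now bounds the parts of $A$ and $B$ with $m\ge1$ lines:

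$$\|A^{(m)}\|_\mu+\|B^{(m)}\|_\mu\le C\eta^{(m-1)/2}.\tag{12}$$

It also bounds the terms with more than $N$ lines. In these, a factor $G$ ending at $v$ is summed first and gives $\|G\|_\mu$. The Taylor remainders are $O(\eta^{2N})\chi(\mu)$ by Appendix C. Since $\chi(\mu)\ge S$, we obtain

$$\|E\|_\mu\le C\eta^{N/2}\chi(\mu).\tag{13}$$

## III. Error bounds up to the critical point

Define the truncated inverse susceptibility

$$F_n(\lambda,\mu^2)=\Sigma_n(0,i\mu)^{-1}-J_0.$$

The function $\Sigma_n(0,\nu)$ is even in $\nu$ and analytic for $|\mathrm{Im}\,\nu|<1$. By Eq. (8), for $|\mu^2|\le\mu_0^2$ and $0\le\lambda\le2$,

$$S\,F_n=1-\mu^2-\lambda+O(\eta^2).\tag{14}$$

The error has $O(\eta^2)$ first derivatives as well. This follows from Cauchy's estimate in $\mu^2$, and because $\Sigma_n$ is polynomial in $\lambda$.

**Theorem.** Assume Eq. (2). Fix $S$, integers $n,n'\ge0$, and $\mu_0,\lambda_0\in(0,1)$. For all sufficiently small $\eta$:

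1. If $\lambda_n$ is the unique root of $F_n(\lambda,0)$ in $[0,2]$, then $|\lambda_c-\lambda_n|\le C\eta^{n+1}$.
2. If $\lambda<\lambda_c$, $0\le\mu\le\mu_0$ and $\chi(\mu)<\infty$, then $|\chi(\mu)^{-1}-F_n(\lambda,\mu^2)|\le C\eta^{n+1}$.
3. If $\lambda_0\le\lambda<\lambda_c$, and $\Delta_n^2$ is the root of $F_n(\lambda,\cdot)$ near $1-\lambda$, then $|\Delta^2-\Delta_n^2|\le C\eta^{n+1}$.
4. If $\lambda\le\lambda_c-\eta^{n'}$, the exact $\Sigma=G/(1+JG)$ satisfies $|\Sigma-\Sigma_n|\le C\eta^{n+1}$ for all $k$ and all real $\nu$.

*Proof.* We first connect Eq. (11) with the Larkin equation. In Fourier space, with $|\mathrm{Im}\,\nu|\le\mu$, put $Q=1-B+JA$. Then Eq. (11) reads

$$QG-A(1+JG)=E.\tag{15}$$

In a finite system $E=O(\lambda^{N+1})$, so the Taylor coefficients of $G$ obey Eq. (11) without $E$ through order $N$. This relation passes to the limit coefficient by coefficient. Comparing with Eq. (6) shows that the Taylor polynomial of $A/Q$ of degree $N$ is $\Sigma_N$.

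The first step of the recursion gives $A^{(0)}=\Sigma^{(0)}$, $A^{(1)}=0$ and $B^{(1)}=J\Sigma^{(0)}$. Hence $Q^{(0)}=1$ and $Q^{(1)}=0$. By Eq. (12), both $A^{(m)}$ and $Q^{(m)}$ are $O(\eta^{m/6})$ for $m\ge2$.

Replace $\lambda$ by $\zeta\lambda$ in the polynomials $A$ and $Q$. On a complex disc $|\zeta|\le c\eta^{-1/6}$ with small fixed $c$, we have $|Q-1|\le1/2$ and $|A|\le C$. Cauchy's estimate gives, at $\zeta=1$,

$$|A/Q-\Sigma_N|\le C\eta^{(N+1)/6}.$$

Take $N=6n+5$. Equations (8), (13) and (15), together with $|1+JG|\le C\chi(\mu)$, yield

$$\big|G-\Sigma_n(1+JG)\big|\le C\eta^{n+1}\chi(\mu).\tag{16}$$

This holds whenever $\lambda\le2$ and $\chi(\mu)<\infty$.

Now set $k=0$ and $\nu=i\mu$, and divide by $\chi(\mu)\Sigma_n$. Since $\Sigma_n\ge S/2$ there, this gives the inequality in statement 2.

By Eq. (5), $\chi(\mu)$ is finite on an interval $[0,\lambda_c(\mu))$, and $1/\chi(\mu)\to0$ at its end. We have $\lambda_c(\mu)\le3/2$. Otherwise the inequality just proved and Eq. (14) would make $\chi(\mu)$ negative at $\lambda=3/2$. This completes statement 2. Letting $\lambda\uparrow\lambda_c(\mu)$ gives

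$$|F_n(\lambda_c(\mu),\mu^2)|\le C\eta^{n+1}.\tag{17}$$

For $\mu=0$, Eqs. (14) and (17) prove statement 1.

Because $F_n$ decreases in $\lambda$, Eq. (17) also shows that $\chi(\mu)$ is finite if $F_n>C\eta^{n+1}$ and infinite if $F_n<-C\eta^{n+1}$. Choose $\mu_0^2=1-\lambda_0/2$. Since $\partial F_n/\partial\mu^2=-1/S+O(\eta^2)$, the threshold $\Delta^2$ lies within $O(\eta^{n+1})$ of $\Delta_n^2$. This is statement 3.

Finally, let $\lambda\le\lambda_c-\eta^{n'}$. Statements 1 and 2 at order $n'$ give $\chi\le C\eta^{-n'}$. At order $n+n'$, Eq. (16) then gives

$$(\Sigma-\Sigma_{n+n'})(1+JG)=O(\eta^{n+1}).$$

Equivalently, $(1-J\Sigma_{n+n'})(1+JG)=1+O(\eta^{n+1})$. So $1+JG$ is bounded away from zero, and statement 4 follows from Eq. (8). ∎

## IV. Hypercubic lattice

Let each spin couple with strength $J_1$ to its $z=2d$ neighbors, so that $\hat D=d^{-1}\sum_i\cos k_i$. Hoeffding's inequality gives $\|\hat D\|_p\le K_pd^{-1/2}$.

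For fixed $d_0\le d$, the quantity $1-\hat D$ is the average of its $d_0$-dimensional versions over all choices of $d_0$ coordinates. By Jensen's inequality, $\|(1-\hat D)^{-1}\|_p$ is at most its value in dimension $d_0$. That value is finite for $d_0>2p$. Thus Eq. (2) holds with $\eta=d^{-1/2}$.

At $k=0$, each geometry factor is an embedding number divided by $z^m$, and hence a polynomial in $1/z$. At $\nu=0$, the time integrals are rational by Eq. (D1). The theorem therefore shows that **the critical field has an asymptotic expansion to all orders in $1/z$, with rational coefficients.**

Appendix D evaluates all diagrams contributing through $z^{-3}$. The result is

$$\begin{aligned}\frac{h_c}{zSJ_1}=1&-\frac{5}{16Sz}+\frac1{z^2}\left(\frac{55}{384S^2}-\frac{165}{256S}\right)\\&+\frac1{z^3}\left(-\frac{27779}{221184S^3}+\frac{10469}{13824S^2}-\frac{4035}{2048S}\right)+O(z^{-4}).\end{aligned}\tag{18}$$

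The first line follows from the diagrams tabulated in Ref. [3]. The second requires diagrams with five and six lines. For $S=1/2$,

$$\frac{h_c}{dJ_1}=1-\frac5{16d}-\frac{275}{1536d^2}-\frac{13243}{55296d^3}+O(d^{-4}).\tag{19}$$

At $d=3$, the partial sums for $h_c/J_1$ are $3$, $2.688$, $2.628$ and $2.601$. The Monte Carlo value is $2.57907(3)$ [14]. The theorem does not provide an error bar at so small a dimension.

For the gap, put $y=\lambda^2/(4Sz)$ and $a=\lambda^2/z$. Through second order, $\Sigma(0,\nu)/S$ is Eq. (D3) plus $y^2/[\lambda(1+\nu^2)^2]$, which is diagram (3c) of Ref. [3]. Statement 3 then gives

$$\begin{aligned}\frac{\Delta^2}{h^2}=1-\lambda&+y\Big(1+\frac\lambda4\Big)+ya\Big(\frac{15}8+\frac{45\lambda}{64}\Big)\\&-y^2\Big[\frac52+\frac{21\lambda}{32}+\frac{3\lambda^2}{32(8+\lambda)}+\frac1\lambda\Big]+O(z^{-3}).\end{aligned}\tag{20}$$

The error is uniform for $\lambda_0\le\lambda<\lambda_c$.

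## V. Application to power-law interactions

Let $J(r)=J_1|r|^{-\alpha}$ in any fixed dimension, with $\eta=\alpha-d>0$. These couplings are reflection positive [15]. The normalization $\sum_{r\ne0}|r|^{-\alpha}$ is of order $1/\eta$. The Hausdorff–Young inequality therefore gives

$$\|\hat D\|_p\le\|D\|_{p/(p-1)}\le K_p\eta.$$

To bound $1-\hat D(k)$ from below, keep only $|r|\ge R=\pi\sqrt d/|k|$ in $\sum_r|r|^{-\alpha}(1-\cos k\cdot r)$. The nonoscillating part is at least $cR^{-\eta}/\eta$. Summation by parts along the largest component of $k$ bounds the oscillating part by $CR^{-\eta}$. For small $\eta$, this gives $1-\hat D\ge c'|k|^\eta$, and Eq. (2) follows.

The theorem thus controls the expansion in $\alpha-d$ to all orders. Reference [3] proposed this small parameter for a Heisenberg model. Its TFIM diagrams (2a), (3b) and (3c) give

$$\frac{h_c}{J_0S}=1-\frac{5}{16S}\sum_rD(r)^2-\frac{(D*D*D)(0)}{4S}+\frac{1}{16S^2}\sum_rD(r)^3+O(\eta^4).$$

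For a chain we use $\sum_{i,j\ge1}[ij(i+j)]^{-1}=2\zeta(3)$, with $\zeta$ now the Riemann zeta function. The result is

$$\frac{h_c}{2SJ_1\zeta(\alpha)}=1-\frac{5\zeta(2\alpha)}{32S\zeta(\alpha)^2}-\Big(\frac3{8S}-\frac1{64S^2}\Big)\zeta(3)(\alpha-1)^3+O\big((\alpha-1)^4\big).\tag{21}$$

## VI. Conclusion

For the zero-temperature TFIM, spin diagrams of sufficiently high order determine the critical field, the inverse susceptibility and the squared gap to any prescribed power of the small parameter. The errors stay bounded as the transition is approached. On the hypercubic lattice, this yields Eq. (18), one order beyond Ref. [3].

The result has limits. We have not shown convergence of the series or made the constants explicit. At general momentum and frequency, our bound on $\Sigma$ excludes a critical window whose width is an arbitrarily high power of $\eta$. The proof uses Ising correlation inequalities, so it does not cover the Heisenberg models of Ref. [3].

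## Appendix A: Blocks in an arbitrary field

By additivity of cumulants, it suffices to treat one process $\sigma$. In a field it remains Markovian. Its flip rates are $\frac12w_-/w_+$ and $\frac12w_+/w_-$, where $w_\pm(t)$ are the weights of the future given $\sigma(t)=\pm1$. The sum of these rates is at least 1.

For ordered times, write $\sigma_i=\sigma(t_i)$ and let $\bar\sigma_i$ be its mean. Then

$$\mathbb E[\sigma_{i+1}\mid\sigma_i]=\bar\sigma_{i+1}+q_i(\sigma_i-\bar\sigma_i),\qquad0\le q_i\le e^{-(t_{i+1}-t_i)}.$$

All moments, and hence the joint cumulant, are universal polynomials in the $\bar\sigma_i$ and $q_i$. If $q_i=0$, the moments factorize across that interval and the cumulant vanishes. The polynomial is therefore divisible by $\prod_iq_i$. All its variables lie in $[-1,1]$, which proves Eq. (7).

## Appendix B: Infrared bound and continuity

On an even torus, reflection positivity gives $G(k,0)\le1/[J_0(1-\hat D(k))]$ for $k\ne0$ [15]. Write $\hat G(k,t)=\int e^{-\omega|t|}d\varrho_k(\omega)$. Then $2\int\omega^{-1}d\varrho_k=G(k,0)$. The double-commutator sum rule gives $2\int\omega\,d\varrho_k=\langle S^z\rangle\le S$. Cauchy–Schwarz now yields Eq. (4) on the torus.

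If $\chi<\infty$, the periodic correlator converges to $G$. To see this, freeze the spins outside a box $\Lambda$ at $+S$. By Griffiths' inequality, the periodic correlator lies between the correlators of the free and frozen boxes.

By GHS, the truncated correlator of the frozen box is at most that of the free box. GHS also bounds its magnetization at the origin by

$$S\int dt\sum_{r\in\Lambda,\,r'\notin\Lambda}G(r,t)J(r-r'),$$

after the torus size is sent to infinity. This tends to zero as $\Lambda$ grows, proving convergence.

Griffiths' inequality also gives $G(r,t')\ge e^{-|t-t'|}G(r,t)$, so $G(\cdot,t)$ is summable. Its Fourier transform is continuous, and Eq. (4) passes to the limit.

For Eq. (5), the four-point case of Eq. (3) gives $\partial G/\partial J_0\le G*D*G$ in a finite system. The supremum over $u$ of the sum and integral of $e^{\mu(t_v-t_u)}G(u,v)$ over $v$ then grows with $J_0$ at a rate at most its own square. Integrating this inequality and taking the monotone limit gives Eq. (5).

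## Appendix C: The Taylor remainder

Write $M=2K+1$ with $K=N+1$. The remainder in a step of Sec. II C is an integral, over $\theta\in[0,1]$ and times $\tau_1,\dots,\tau_M$, of averages containing

$$\mathcal F=\kappa^{\theta\phi}_{|I|+1+M}(t,t_I,\tau)\prod_{j=1}^M\phi(\tau_j)\prod_{\text{remaining legs}}s(u_i),\qquad\phi=\phi_r.$$

If $v$ is already attached to a block, Eqs. (7) and (9) give $|\langle\mathcal F\rangle|\le Ce^{-\mathrm{sp}}\eta^M$.

Otherwise we must bound $\langle\mathcal Fs(v)\rangle$ while retaining its decay in $v$. We do this by dominating $\mathcal F$ with an increasing polynomial.

Regard $\mathcal F$ as a smooth function on the convex set $|s|\le S$, and vary $s$ in a direction $\delta s\ge0$. Differentiating a cumulant with respect to its field gives the next cumulant. Every term of $\delta\mathcal F$ retains at least $2K$ factors $\phi(\tau_j)$. Therefore

$$|\delta\mathcal F|\le C\sum_j\phi(\tau_j)^{2K}\Big[e^{-\mathrm{sp}}\Big(\sum_{j'}\delta\phi(\tau_{j'})+\sum_i\delta s(u_i)\Big)+\int d\tau'\,e^{-\mathrm{sp}'}\delta\phi(\tau')\Big].$$

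Here $\mathrm{sp}$ is the spread of $(t,t_I,\tau)$, and $\mathrm{sp}'$ includes $\tau'$ as well.

The right side is a positive superposition of expressions $\phi^{2K}\delta\ell$. In each, $\phi=\phi(\tau_j)$, and $\ell$ is a spin or a local field, so $|\ell|\le c_S=\max(2,S)$. Define

$$\Pi=\phi^{2K}\ell+4c_S\phi^{2K-1}.$$

Since $|\phi|\le2$,

$$\delta\Pi=\phi^{2K}\delta\ell+\phi^{2K-2}\big[2K\phi\ell+4c_S(2K-1)\big]\delta\phi\ge\phi^{2K}\delta\ell.$$

Let $\mathcal P$ be the same superposition of the polynomials $\Pi$. Both $\mathcal P+\mathcal F$ and $\mathcal P-\mathcal F$ are increasing. Because $\langle s(v)\rangle=0$, FKG gives

$$|\langle\mathcal Fs(v)\rangle|\le\langle\mathcal Ps(v)\rangle.$$

Equations (3) and (9) give

$$\langle\Pi s(v)\rangle\le C\eta^{2K-2}\big[\langle\ell s(v)\rangle+\langle\phi s(v)\rangle\big].$$

Summing the bracket over $v$ with weight $e^{\mu|t_v|}$ produces at most $C\chi(\mu)$ times $e^{\mu\,\mathrm{sp}}$, with the spread now taken over the whole diagram. The remaining time integrals converge as in Sec. II B. The position sums are bounded along a spanning tree, using $\sum D=1$ and $D\le1$. The remainder therefore has norm $O(\eta^{2N})\chi(\mu)$.

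## Appendix D: Diagrams of order $1/z^3$

### 1. Blocks

For one process $\sigma$ in a field $b(t)$, the two-state evolution equation gives the cumulant generating functional $W=\int b\psi\,dt$, where $\dot\psi=b-\psi-b\psi^2$. Thus

$$\frac{d}{dt}\psi^j=-j\psi^j+jb(\psi^{j-1}-\psi^{j+1}).$$

Iteration expresses its cumulants $c_j$, at ordered times, as sums over height sequences. Each sequence starts and ends at 1, stays positive, and changes by $\pm1$. A descent from $j+1$ to $j$ has weight $-j(j+1)$. With $[j_1j_2\cdots]=\exp[-\sum_ij_i(t_{i+1}-t_i)]$, the first cumulants are

$$c_2=[1],\qquad c_4=-2[121],\qquad c_6=4[12121]+12[12321].\tag{D1}$$

The spin-$S$ blocks are $\kappa_j=2S\,2^{-j}c_j$.

### 2. Contributing diagrams

Write $\Sigma=Sg$ and $g_0=1/(1+\nu^2)$, with $y$ and $a$ as in Sec. IV. By Eq. (8), only finitely many diagrams matter. We absorb all two-point insertions into the dressed line

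$$U=\frac{J+JGJ}{4}=\frac{\lambda\hat D}{4S(1-\lambda\hat Dg)}.$$

A dressed line across lattice distance $l$ is $O(z^{-\max(l,1)})$. Every cut of a remaining skeleton diagram contains at least three lines.

If the blocks differ in two or more lattice directions, the diagram is therefore $O(z^{-4})$. With $m$ dressed lines, it is $O(z^{1-m})$ if they differ in one direction, and $O(z^{-m})$ if they coincide. Three or more blocks require $m\ge5$. This leaves:

- one block with up to three loops;
- two blocks joined by three lines, the *sunset*, on the same or adjacent sites, with at most one extra loop in the adjacent case;
- two adjacent blocks joined by four lines.

The moments of $\hat D$ are $\int\hat D^2=1/z$, $\int\hat D^4=3(z-1)/z^3$ and $\int\hat D^6=15/z^3+O(z^{-4})$. The on-site and nearest-neighbor lines are then

$$\begin{aligned}U_0&=y\big[g_{\rm loc}+3a(1-z^{-1})g_{\rm loc}^3+15a^2g_{\rm loc}^5\big]+O(z^{-4}),\\U_1&=\frac{\lambda}{4Sz}(1+3ag_0^2)+O(z^{-3}).\end{aligned}\tag{D2}$$

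The nonlocal part of $g$ enters only the error terms. Diagrams (2a), (4b), (4f) and (4j) of Ref. [3], in partial fractions, give the local part:

$$\begin{aligned}g_{\rm loc}=g_0&-y\big(g_0^2+\tfrac14g_0\big)-ya\big(\tfrac{15}8g_0^2+\tfrac{45}{64}g_0\big)\\&+y^2\Big[g_0^3+\tfrac{11}4g_0^2+\tfrac{21}{32}g_0+\frac3{32(9+\nu^2)}\Big]+O(z^{-3}).\end{aligned}\tag{D3}$$

### 3. One block

These diagrams equal the coefficient of $b^2$ in the Gaussian average of $W[b+\xi]$ per unit time. Here $b$ is constant and $\xi$ has covariance $U_0$. At leading order, this covariance is $Ve^{-|t|}$ with $V=y/2$.

For fields with exponential covariance, let $R_j$ divide each Wick monomial by $j$ plus the sum of its decay rates. Set $X=b+\xi$ and $P=XR_2XR_1X$. Cutting each height sequence in the middle gives the terms of degree 4, 6 and 8:

$$\begin{aligned}W_4&=-2\langle XR_1X,\,R_2XR_1X\rangle,\qquad W_6=\langle P,(4R_1+12R_3)P\rangle,\\W_8&=-2\langle P',R_2P'\rangle-144\langle P'',R_4P''\rangle.\end{aligned}$$

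Here $P'=X(2R_1+6R_3)P$ and $P''=XR_3P$, and the brackets denote the equal-time Gaussian inner product.

Write $H_j={:}\xi^j{:}$, so that $\langle H_j,H_j\rangle=j!V^j$. Through order $b^2$,

$$\begin{aligned}P&=\tfrac34bV+(\tfrac12V+b^2)H_1+\tfrac58bH_2+\tfrac18H_3,\\P'&=\tfrac54V^2+\tfrac{11}2b^2V+\tfrac{79}{12}bVH_1+(\tfrac{29}{16}V+\tfrac{11}3b^2)H_2+\tfrac{65}{48}bH_3+\tfrac3{16}H_4,\\P''&=\tfrac18V^2+\tfrac12b^2V+\tfrac58bVH_1+(\tfrac3{16}V+\tfrac38b^2)H_2+\tfrac7{48}bH_3+\tfrac1{48}H_4.\end{aligned}$$

The three-loop coefficient of $b^2V^3$ is therefore

$$-2\cdot\tfrac{104261}{3456}-144\cdot\tfrac{67}{384}=-\tfrac{147677}{1728}.$$

To allow one arbitrary loop, add an independent field $\xi'$ with covariance $V'e^{-\rho|t|}$, and put $c=1/(1+\rho)$. The coefficient of $b^2V'$ in $W_4$ is $-4c-2c^2$. The terms of $P$ needed for $b^2VV'$ are

$$b(\tfrac34V+\tfrac32cV')+(b^2+cV')\xi+(\tfrac12+c)(b^2+\tfrac12V)\xi'+\tfrac12(1+3c)\,b\,\xi\xi'.$$

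They give the coefficient $32c+28c^2+4c^3+4/(2+\rho)$ in $W_6$.

Inverting these Laplace transforms, a loop $U$ alone contributes $-L_1[U]$. Together with a leading-order loop it contributes $\frac y2L_2[U]$, where

$$\begin{aligned}L_1[U]&=\int_0^\infty(4+2t)e^{-t}\,U(t)\,dt,\\L_2[U]&=\int_0^\infty\big[(32+28t+2t^2)e^{-t}+4e^{-2t}\big]U(t)\,dt.\end{aligned}$$

The required values are:

| $U$ | $g_0$ | $g_0^2$ | $g_0^3$ | $g_0^4$ | $g_0^5$ | $(9+\nu^2)^{-1}$ |
|---|---|---|---|---|---|---|
| $L_1$ | $5/4$ | $1$ | $55/64$ | $49/64$ | $357/512$ | $3/16$ |
| $L_2$ | $149/12$ | $1477/144$ | $15485/1728$ | | | |

### 4. Two blocks

The sunset contributes $\frac S6\sum_r(\bar c,U_r^{\otimes3}\bar c)$, where the inner product is per unit time and

$$\bar c(t_1,t_2,t_3)=\int dt\,c_4(t,t_1,t_2,t_3)=-4e^{-\mathrm{sp}(t_1,t_2,t_3)}.$$

With $\gamma_i=g_0(\nu_i)$ and $\nu_1+\nu_2+\nu_3=0$, its Fourier transform is

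$$-4(3\gamma_1\gamma_2\gamma_3+\gamma_1\gamma_2+\gamma_1\gamma_3+\gamma_2\gamma_3).$$

Each monomial in the resulting integrals is a single time integral of three inverse transforms of powers of $g_0$. This gives

$$(\bar c,\bar c)=24,\qquad(\bar c,\gamma_1^2\bar c)=\tfrac{142}9,\qquad(\bar c,\gamma_1\gamma_2\gamma_3\bar c)=\tfrac{223}{18}.$$

The first value yields the second-order term $y^2/\lambda$. The other two yield the dressed-line and same-site terms.

For an extra loop, use $W_6$ with $X=b+\xi+\vartheta$, where $\vartheta$ counts the three connecting lines in time order. The other block raises each denominator by 1 when one or two of these lines have been passed. The relevant terms of $P$ are

$$\tfrac34bV+\vartheta(\tfrac12V+\tfrac54b\xi)+\vartheta^2(\tfrac23b+\tfrac5{12}\xi)+\tfrac16\vartheta^3.$$

The coefficient of $b\vartheta^3$ is $2(1+\frac53+\frac{35}{18})V=\frac{83}{18}y$. Without the loop, $W_4$ gives $-1$. Each of the two blocks thus supplies a relative correction $-83y/18$.

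### 5. Sum

Through second order,

$$g(0,0)=1-\tfrac54y+\big(\tfrac{53}{12}+\lambda^{-1}\big)y^2-\tfrac{165}{64}ya.$$

Inserting Eqs. (D2) and (D3) into the expressions above gives the third-order terms:

| Diagram | Contribution to $g(0,0)$ |
|---|---|
| One loop | $-\frac{2277}{512}y^3+\frac{741}{64}y^2a-\frac{5355}{512}ya^2+\frac{165}{64}ya/z$ |
| Two loops | $-\frac{481}{72}y^3+\frac{15485}{1152}y^2a$ |
| Three loops | $-\frac{147677}{13824}y^3$ |
| Same-site sunset | $\frac{223}{432}y^2a$ |
| Sunset with a dressed line | $\frac{71}{12}y^2a/\lambda$ |
| Sunset with a loop | $-\frac{83}9y^3/\lambda$ |
| Four lines, diagram (4a) of Ref. [3] | $-\frac{65}{24}y^3/\lambda^2$ |

The critical condition is $1/\lambda=g(0,0)$. Solving it by iteration, with $Y=1/(4Sz)$, gives

$$\frac1{\lambda_c}=1-\frac54Y+\frac{55}{24}Y^2-\frac{165}{64}\frac Yz-\frac{27779}{3456}Y^3+\frac{10469}{864}\frac{Y^2}z-\frac{4035}{512}\frac Y{z^2}+O(z^{-4}).$$

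This is Eq. (18).

Two small systems provide analytic checks of the new integrals.

- For two spins $1/2$, the adjacent-site sunsets and the five-line diagram, which equals $25J_1^5/2304$, give $g_{12}(0)=J_1^3/32-5J_1^5/512+\dots$. This agrees with the exact two-spin solution.
- A spin $1/2$ coupled to one resonant oscillator has $U_0=yg_0/(1-2yg_0g)$. The one-block diagrams and the same-site sunset give $S/\chi=1-\frac34y+\frac{17}{96}y^2+\frac{31}{4608}y^3+\dots$. Ordinary perturbation theory in the oscillator basis gives the same coefficients.
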